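\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=*,itemsep=.3ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\alg}[1]{\langle\!\langle #1\rangle\!\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Four primitive axes of Jordan type]{A short proof of the dimension bound for primitive 4-generated axial algebras of Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sharp bound $81$, due to De Medts, Rowen and Segev, for the dimension of an algebra generated by four primitive axes of Jordan type.
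\end{abstract}

\maketitle

\section{Introduction}

An axial algebra, in the sense of Hall, Rehren and Shpectorov \cite{HRSdef}, is a commutative algebra generated by idempotents called \emph{axes}. Multiplication by an axis is diagonalizable, and a \emph{fusion law} restricts the products of its eigenvectors. The algebras \emph{of Jordan type $\eta$} \cite{HRS} are those with the fusion law in Table~\ref{tb:law}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{c|ccc}
 * & 1 & 0 & \eta \\ \hline
 1 & \{1\} & \emptyset & \{\eta\} \\
 0 & \emptyset & \{0\} & \{\eta\} \\
 \eta & \{\eta\} & \{\eta\} & \{1,0\}
\end{array}
\]
\caption{The fusion law of Jordan type $\eta$}\label{tb:law}
\end{table}

This class contains the Jordan algebras generated by idempotents, for which $\eta=\frac12$. It also contains the Matsuo algebra of each $3$-transposition group, which has the transpositions as a basis. Finitely generated $3$-transposition groups are finite \cite{CH}, and this suggests the following problem; see \cite{DRS} and \cite[Problem~4.9]{GSh}.

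\begin{question}
Do finitely many primitive axes of Jordan type always generate a finite-dimensional algebra?
\end{question}

Two axes generate an algebra of dimension at most $3$ by \cite{HRS}, and Gorshkov and Staroletov \cite{GS} obtained the bound $9$ for three axes. De Medts, Rowen and Segev \cite{DRS} settled the case of four axes. Our purpose is to give a simpler proof of their result.

\begin{main}
Let $\F$ be a field of characteristic not $2$ and let $\eta\in\F\setminus\{0,1\}$. Every $\F$-algebra generated by four primitive axes of Jordan type $\eta$ has dimension at most $81$. The bound is attained for every such $\F$ and $\eta$.
\end{main}

The proof in \cite{DRS} orders words in the Miyamoto involutions by length and develops a succession of rewriting rules for them. The last of these rules, \cite[Proposition~4.5]{DRS}, needs a preliminary case analysis and a calculation with words in up to ten involutions.

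We instead sort the products of the generators according to \emph{which generators are repeated}. There are $37$ products without repetition. Allowing a given set of one, two or three generators to repeat adds at most $6$, $2$ or $2$ dimensions, respectively, to what its proper subsets contribute. This follows from two rules, each involving a single axis. Hence the products in which some generator is not repeated span a space $V$ of dimension at most
\[
 37+4\cdot 6+6\cdot 2+4\cdot 2=81 .
\]
Products that repeat all four generators are never rewritten. We show in a few lines that $V$ does not grow when one generator is replaced by its image under the Miyamoto involution of another. It follows that these involutions preserve $V$, and so $V$ is the whole algebra. The argument quotes no earlier result; in particular, it does not need the existence of a Frobenius form. The more detailed statement \cite[Theorem~5.1]{DRS} is recovered in Corollary~\ref{cor:detail}.

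Several ingredients come from earlier work. Lemma~\ref{lem:stable} is a variant of the spanning result \cite[Corollary~1.2]{HRS}. Explicit versions of the reductions in Lemma~\ref{lem:two}(i) appear in \cite{GS}, where Corollary~\ref{cor:three} was first proved. Our spanning monomials of lengths $5$, $6$ and $7$ are the leading terms of words found in \cite{DRS}, and the cyclic relation \eqref{eq:cyclic} corresponds to \cite[Proposition~4.4]{DRS}. The device of replacing a generator by a Miyamoto image is also taken from \cite[\S4]{DRS}. What we add is the filtration by repeated generators, the criterion in Proposition~\ref{pr:criterion} for computing it, and its use in the exchange argument of Lemma~\ref{lem:exchange}.

\section{Primitive axes of Jordan type}

We fix $\F$ and $\eta$ as in the Main Theorem and put $\kappa=-2/\eta$. Let $A$ be a commutative $\F$-algebra, not assumed associative or unital. We write $\langle Y\rangle$ for the linear span of a subset $Y$ and $\alg{Y}$ for the subalgebra it generates.

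\begin{definition}
For $a\in A$, let $A_\lambda=\{x\in A\mid ax=\lambda x\}$. A nonzero idempotent $a$ is a \emph{primitive axis of Jordan type $\eta$}, or simply an \emph{axis}, if
\[
 A=A_1\oplus A_0\oplus A_\eta,\qquad A_1=\F a,\qquad
 A_\lambda A_\mu\subseteq\sum_{\nu\in\lambda*\mu}A_\nu ,
\]
with $*$ as in Table~\ref{tb:law}. Its \emph{Miyamoto involution} $\tau_a$ is the linear map acting as $1$ on $A_1\oplus A_0$ and as $-1$ on $A_\eta$.
\end{definition}

The fusion law shows that $\tau_a$ is an automorphism of $A$, so it sends axes to axes. If $x=\lambda a+x_0+x_\eta$ is the eigenspace decomposition of $x$, then $ax=\lambda a+\eta x_\eta$ and $\tau_a(x)=x-2x_\eta$. Therefore
\begin{align}
 \tau_a(x)&\in \kappa\,ax+x+\F a, \label{eq:tau}\\
 a(ax)&\in \eta\,ax+\F a. \label{eq:square}
\end{align}

The bound $81$ is attained by the Matsuo algebra of M.~Hall's triple system on $81$ points \cite{Hall}. We use the coordinates of \cite[Example~2.10]{DRS} and include the standard verification.

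\begin{example}\label{ex:hall}
Let $D=\F_3^4$, with standard basis $e_1,\dots,e_4$. For $x,y\in D$, put
\begin{gather*}
 \omega(x,y)=x_1y_2-x_2y_1,\qquad f(x,y)=\omega(x,y)(x_3-y_3),\\
 x\circ y=-x-y-f(x,y)e_4 .
\end{gather*}
Since $f(x,x)=0$ and $f(y,x)=f(x,y)=f(x,-x-y)$, we have $x\circ x=x$, $x\circ y=y\circ x$ and $x\circ(x\circ y)=y$. Moreover, $x\circ(y\circ z)=(x\circ y)\circ(x\circ z)$, as both sides expand to
\[
 -x+y+z+\bigl(f(y,z)+\omega(x,y+z)(x_3+y_3+z_3)\bigr)e_4 .
\]
Thus $y\mapsto x\circ y$ is an involutory automorphism of $(D,\circ)$, and $x$ is its only fixed point.

Let $A$ be the $81$-dimensional $\F$-algebra with basis $(a_x)_{x\in D}$ and products
\[
 a_xa_x=a_x,\qquad a_xa_y=\tfrac{\eta}{2}(a_x+a_y-a_{x\circ y})\quad(x\neq y).
\]
Fix $x$. Each of the $40$ pairs $\{y,x\circ y\}$ with $y\ne x$ gives two eigenvectors for $a_x$, namely $a_y+a_{x\circ y}-\eta a_x\in A_0$ and $a_y-a_{x\circ y}\in A_\eta$. Together with $a_x$ they form a basis of $A$. The automorphism $a_y\mapsto a_{x\circ y}$ acts as $1$ on $\F a_x\oplus A_0$ and as $-1$ on $A_\eta$. So $a_x$ is an axis provided that products of elements of $A_0$ have zero component in $\F a_x$.

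To check this, define a symmetric bilinear form by $(a_y,a_y)=1$ and $(a_y,a_z)=\eta/2$ for $y\neq z$. The value $(a_ya_z,a_w)$ is $1$ if all three indices agree, $\eta/2$ if exactly two agree, $\eta(\eta-1)/2$ if they are distinct and $w=y\circ z$, and $\eta^2/4$ otherwise. It is thus symmetric in $y,z,w$. For $u,v\in A_0$ we get $(v,a_x)=(va_x,a_x)=0$ and $(uv,a_x)=(u,va_x)=0$, as required.

Finally, let $B=\alg{a_0,a_{e_1},a_{e_2},a_{e_3}}$. The set $E=\{x\mid a_x\in B\}$ is closed under $\circ$, hence under $x\mapsto 0\circ x=-x$ and under $x\bullet y=x+y+f(x,y)e_4$. It contains $v=(e_1\bullet e_2)\bullet e_3=e_1+e_2+e_3$ and $e_1\bullet(e_2\bullet e_3)=v-e_4$, and therefore also $v\bullet(e_4-v)=e_4$. Since $\bullet$ is addition modulo $e_4$ and $x\bullet e_4=x+e_4$, we have $E=D$. So $A=B$ is generated by four axes.
\end{example}

\section{Method}

We first reduce multiplication by arbitrary elements to multiplication by generators.

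\begin{definition}
Let $T$ be a set of axes. A subspace $X$ of $A$ is \emph{$T$-stable} if $T\subseteq X$ and $tX\subseteq X$ for all $t\in T$. By \eqref{eq:tau}, it is equivalent to require that $T\subseteq X$ and $\tau_t(X)\subseteq X$ for all $t\in T$.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $Y\subseteq X$ be $T$-stable subspaces. Then:
\begin{enumerate}
\item the subspace $(X:Y)=\{z\in A\mid zY\subseteq X\}$ is $T$-stable;
\item $\alg{T}\subseteq X$ and $\alg{T}X\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t\in T$. Then $tY\subseteq Y\subseteq X$, and $zY\subseteq X$ implies $\tau_t(z)Y=\tau_t(z\,\tau_t(Y))\subseteq X$.

(ii) Let $M$ be the intersection of all $T$-stable subspaces. Then $M\subseteq X$, and $M\subseteq(X:X)$ by (i), so $MX\subseteq X$. The case $X=M$ shows that $M$ is a subalgebra, so it contains $\alg{T}$.
\end{proof}

All our rewriting comes from the next lemma. Let $P(x_1,\dots,x_n)$ be the span of the products formed from $x_1,\dots,x_n$ using each entry at most once.

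\begin{lemma}\label{lem:two}
Let $a$ be an axis and let $x,y,z\in A$. Then:
\begin{enumerate}
\item $a(ax)\in P(a,x)$, and both $(ax)(ay)$ and $a(x(ay))$ lie in $P(a,x,y)$;
\item $a(x(y(az)))-(ax)((ay)z)\in P(a,x,y,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:square}. For the others, use the three identities below, which hold because $\tau=\tau_a$ is an automorphism with $\tau^2=1$. Expand each by \eqref{eq:tau}. The table lists all resulting products with two factors $a$; the leading ones have coefficient $\kappa^2\neq0$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 \text{identity} & \text{leading} & \text{other} \\ \hline
 \tau(x)\tau(y)=\tau(xy) & (ax)(ay) & aa,\ a(ax),\ a(ay) \\ \hline
 \tau(x\tau(y))=\tau(x)y & a(x(ay)) & a(ax) \\ \hline
 \tau(x(y\tau(z))) & a(x(y(az))) & a(x(ay)) \\
 \quad{}=\tau(x)(\tau(y)z) & (ax)((ay)z) & (ax)(az),\ a(z(ay)),\ a(az)
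\end{array}
\]
In each case the last column is reduced by $aa=a$ and the claims already proved.
\end{proof}

Let $S=\{a,b,c,d\}$ be a set of four letters, each standing for an axis of $A$. For now these axes need not be distinct or generate $A$. A \emph{monomial} is a bracketed product of letters, taken up to commutativity. We count occurrences of letters in the formal expression and take spans in $A$. A monomial is \emph{multilinear} if no letter is repeated in it.

\begin{corollary}\label{cor:three}
If $T\subseteq S$ and $|T|\leq3$, then $\alg{T}$ is spanned by the multilinear monomials in the letters of $T$.
\end{corollary}

\begin{proof}
Let $m$ be such a monomial and let $t\in T$. Either $tm$ is multilinear, or $m$ has one of the forms $t$, $tx$, $x(ty)$. By Lemma~\ref{lem:two}(i), the span of these monomials is therefore $T$-stable. Now apply Lemma~\ref{lem:stable}(ii).
\end{proof}

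\begin{definition}
For $T\subseteq S$, let $U_T$ be the span of the monomials in which no letter outside $T$ is repeated. For $T\neq\emptyset$, put
\[
 U_T^-=\sum_{t\in T}U_{T\setminus\{t\}} .
\]
We abbreviate $U_{\{a,b\}}$ to $U_{ab}$, and so on.
\end{definition}

Clearly $U_T$ is $T$-stable. The space $U_\emptyset$ is spanned by the multilinear monomials. Counting them by length, there are $4+6+12+15=37$.

\begin{proposition}\label{pr:criterion}
Let $\emptyset\neq T\subseteq S$. If the space $X=U_T^-+t\,U_T^-$ is the same for all $t\in T$, then $U_T=X$.
\end{proposition}

\begin{proof}
We have $U_\emptyset\subseteq X\subseteq U_T$, and $X$ is $T$-stable by \eqref{eq:square}. Let $m$ be a monomial with no repeated letter outside $T$. We show that $m\in X$ by induction on its length, the case of a single letter being clear. Write $m=m_1m_2$. At most three letters lie outside $T$, so we may assume that $m_1$ contains at most one of them. If it contains none, then $m\in\alg{T}X\subseteq X$ by induction and Lemma~\ref{lem:stable}(ii).

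Otherwise, call this letter $s$. Then $m_2$ lies in the $T$-stable space $Y=\alg{S\setminus\{s\}}$. By Corollary~\ref{cor:three}, both $Y$ and $sY$ lie in $U_\emptyset\subseteq X$. Hence $(X:Y)$ contains $s$, and it is $T$-stable by Lemma~\ref{lem:stable}(i). Since $m_1$ arises from $s$ by successive multiplications by elements of $\alg{T}$, Lemma~\ref{lem:stable}(ii) gives $m_1\in(X:Y)$. Thus $m\in X$.
\end{proof}

\section{Two rewriting rules}

Let $m$ be a monomial with no repeated letter outside $T$, and suppose that $t\in T$ occurs exactly twice in $m$. Lemma~\ref{lem:two} gives the following rules.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item If $m$ has a subproduct $tt$, $t(tx)$, $(tx)(ty)$ or $t(x(ty))$, then $m\in U_T^-$.
\item Replacing a subproduct $t(x(y(tz)))$ by $(tx)((ty)z)$, or conversely, does not change $m$ modulo $U_T^-$.
\end{enumerate}
Indeed, the error terms use each of $t,x,y,z$ at most once, so the monomials they produce lie in $U_{T\setminus\{t\}}$.

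For letters $s_1,\dots,s_n$, we write
\[
 [s_1s_2\dots s_n]=s_1(s_2(\cdots(s_{n-1}s_n)\cdots)).
\]
Every statement below remains valid after a permutation of $a,b,c,d$.

\begin{proposition}\label{pr:layers}
We have:
\begin{enumerate}
\item $U_a=U_\emptyset+\bigl\langle\,[axyaz]\bigm|\{x,y,z\}=\{b,c,d\}\,\bigr\rangle$;
\item $U_{ab}=U_{ab}^-+\bigl\langle\,[abcabd],\ [bacbad]\,\bigr\rangle$;
\item $U_{abc}=U_{abc}^-+\bigl\langle\,[abcabcd],\ [bacbacd]\,\bigr\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Proposition~\ref{pr:criterion} gives $U_a=U_\emptyset+aU_\emptyset$. A multilinear monomial $m$ containing $a$ has one of the forms $a$, $ax$, $x(ay)$, $x(y(az))$. In the first three cases $am\in U_\emptyset$ by (R1). In the last, $\{x,y,z\}=\{b,c,d\}$ and $am=[axyaz]$.

\smallskip
(ii) We work modulo $U_{ab}^-=U_a+U_b$. We have $aU_\emptyset\subseteq aU_a\subseteq U_a$. So by (i) and (R2), the image of $aU_{ab}^-$ is spanned by the six monomials
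\[
 a\bigl((bx)((by)z)\bigr),\qquad\{x,y,z\}=\{a,c,d\}.
\]
Those with $x=a$ or $z=a$ have the form $a(u(av))$ and vanish by (R1). For $y=a$, we apply (R2) with $t=b$ and then with $t=a$:
\[
 [abxabz]\equiv a\bigl((bx)(z(ab))\bigr)\equiv(a(bx))(b(az)).
\]
Hence the image of $aU_{ab}^-$ is spanned by $(a(bc))(b(ad))$ and $(b(ac))(a(bd))$. Interchanging $a$ and $b$ swaps these two elements, so $bU_{ab}^-$ has the same image, and Proposition~\ref{pr:criterion} applies. This proves (ii), because the last display gives
\begin{equation}\label{eq:six}
 [abcabd]\equiv(a(bc))(b(ad))\pmod{U_{ab}^-}.
\end{equation}

\smallskip
(iii) We work modulo $U_{abc}^-=U_{ab}+U_{ac}+U_{bc}$. Multiplication by $c$ preserves $U_{ac}+U_{bc}$, which contains $U_{ab}^-$. So by (ii), the image of $cU_{abc}^-$ is spanned by $[cabcabd]$ and $[cbacbad]$. Now apply (R2) three times, with $(t;x,y,z)$ as shown on the right:
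\begin{align*}
 [abcabcd]
 &\equiv(ab)\bigl((ac)(b(cd))\bigr) && (a;\ b,\ c,\ b(cd))\\
 &\equiv b\bigl(a((cd)(b(ac)))\bigr) && (b;\ a,\ cd,\ ac)\\
 &\equiv b\bigl((a(cd))((ab)c)\bigr) && (a;\ cd,\ b,\ c).
\end{align*}
By \eqref{eq:six}, the factor $(c(ab))(a(cd))$ is congruent to $[cabcad]$ modulo $U_{ac}^-$. Since $bU_{ac}^-\subseteq U_{abc}^-$, we obtain
\begin{equation}\label{eq:cyclic}
 [abcabcd]\equiv[bcabcad]\pmod{U_{abc}^-}.
\end{equation}
Thus, for $\{x,y,z\}=\{a,b,c\}$, the class of $[xyzxyzd]$ depends only on the cyclic order of $x,y,z$. The image of $cU_{abc}^-$ is spanned by the two resulting classes, which are those of $[abcabcd]$ and $[bacbacd]$. This description is symmetric in $a,b,c$, so Proposition~\ref{pr:criterion} gives (iii).
\end{proof}

\section{Algebras generated by four axes}

Let
\[
 V=V(a,b,c,d)=U_{abc}+U_{abd}+U_{acd}+U_{bcd}
\]
be the span of the monomials in which some letter occurs at most once. This space is defined for any four axes and does not depend on their order.

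\begin{lemma}\label{lem:exchange}
For any axes $a,b,c,d$, we have $V(a,b,\tau_d(c),d)\subseteq V(a,b,c,d)$.
\end{lemma}

\begin{proof}
Put $c'=\tau_d(c)$. Applying \eqref{eq:tau} to $c'=\tau_d(c)$ and to $c=\tau_d(c')$ gives
\[
 c'\in\langle c,\,cd,\,d\rangle,\qquad c'd\in\langle d,\,c',\,c\rangle .
\]
Let $Z$ be the span of the monomials in $a,b,c',d$ in which at least one of $a,b,c'$ occurs at most once. Substituting $c$, $cd$ or $d$ for each $c'$ yields monomials in which at least one of $a,b,c$ occurs at most once. Hence $Z\subseteq V$.

By Proposition~\ref{pr:layers}(iii) for the axes $a,b,c',d$,
\[
 V(a,b,c',d)=Z+\bigl\langle\,[abc'abc'd],\ [bac'bac'd]\,\bigr\rangle .
\]
By symmetry in $a$ and $b$, it remains to show that $[abc'abc'd]\in V$. Expanding its innermost product $c'd$, we write it as a linear combination of
\[
 [abc'abd],\qquad[abc'abc'],\qquad[abc'abc].
\]
The first contains $c'$ only once, so it lies in $Z$. The second lies in $\alg{a,b,c'}$, which is contained in $Z$ by Corollary~\ref{cor:three}. In the third, expanding the single $c'$ gives monomials with at most one $d$, so it lies in $U_{abc}$.
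\end{proof}

\begin{theorem}\label{thm:span}
If $A$ is generated by the axes $a,b,c,d$, then $A=V$, and $A$ is spanned by $81$ monomials of length at most $7$.
\end{theorem}

\begin{proof}
The automorphism $\tau_d$ fixes $d$, so three applications of Lemma~\ref{lem:exchange} give
\begin{align*}
 \tau_d(V)=V(\tau_d(a),\tau_d(b),\tau_d(c),d)
 &\subseteq V(a,\tau_d(b),\tau_d(c),d)\\
 &\subseteq V(a,b,\tau_d(c),d)\subseteq V .
\end{align*}
By symmetry, $V$ is $S$-stable, so $A=V$ by Lemma~\ref{lem:stable}(ii). By Proposition~\ref{pr:layers}, $V$ is spanned by the $37$ multilinear monomials, six monomials for each letter, two for each pair of letters and two for each triple. The total is $37+24+12+8=81$.
\end{proof}

Theorem~\ref{thm:span} and Example~\ref{ex:hall} prove the Main Theorem.

We close by deducing the refinement in \cite[Theorem~5.1]{DRS}. Let $S[i]$ be the span of the elements $\tau_{s_1}\cdots\tau_{s_\ell}(s)$ with $\ell\leq i$ and $s_1,\dots,s_\ell,s\in S$. By \eqref{eq:tau} and induction, $S[i]$ is also the span of the monomials $[s_1\dots s_\ell s]$ with $\ell\le i$, and
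\[
 \tau_{s_1}\cdots\tau_{s_i}(s)\in\kappa^i\,[s_1\dots s_is]+S[i-1]\qquad(i\geq1).
\]
The spanning sets below can therefore be read in either notation.

\begin{corollary}\label{cor:detail}
Suppose that $a,b,c,d$ generate $A$. Then $A=S[6]$. For $1\leq i\leq6$, the space $S[i]$ is spanned modulo $S[i-1]$ by the monomials of length $i+1$ obtained from
\[
 [ab],\quad[abc],\quad[abcd],\quad[abacd],\quad[abcad],\quad[abcabd],\quad[abcabcd]
\]
by permutations of $S$. The dimensions of $S[0],\dots,S[6]$ are bounded by $4$, $10$, $22$, $34$, $61$, $73$, $81$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:three}, a monomial of length at most $4$ with a repeated letter is a combination of shorter multilinear ones. This gives the claims for $i\leq3$.

For $k=1,2,3$, let $V_k=\sum_{|T|=k}U_T$. A monomial of length at most $4+k$ either repeats at most $k$ letters, or omits a letter and so lies in $U_\emptyset$. Hence $S[3+k]\subseteq V_k$. Conversely, $U_\emptyset$ is spanned by $S[3]$ and the three monomials of the form $(ab)(cd)$. Expanding $\tau_a(b)\cdot(cd)=\tau_a(b\,\tau_a(cd))$ by \eqref{eq:tau} gives $(ab)(cd)\in\kappa[abacd]+S[3]$. Proposition~\ref{pr:layers} now shows, for $k=1,2,3$ in turn, that $V_k=S[3+k]$, with the stated spanning sets and bounds. Finally, $V_3=A$ by Theorem~\ref{thm:span}.
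\end{proof}

\end{document}
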